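\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{THEOREM}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Negative scattering length implies binding]{Negative scattering
  length implies binding: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Seiringer's theorem that a pair potential
  in three dimensions which binds no number of bosons has non-negative
  scattering length. The trial function is linear in the pair
  correlation, and its energy is computed exactly by Pythagoras'
  theorem.
\end{abstract}

\maketitle

A pair potential that is too weak to bind two particles may still bind
a larger number of them. For bosons there is a sufficient condition
that refers only to the two-body problem, namely that the scattering
length be negative. This criterion appears in the physics literature
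in work of Bruch \cite{Br}, and it was proved for a general class of
potentials by Seiringer \cite{S}. Its role in the liquid-gas
transition at zero temperature is discussed in \cite{Z}.

The purpose of this note is to prove Seiringer's theorem more simply,
under the same hypotheses. We use a trial function in which at most
one pair of particles has been excited out of a slowly varying product
state. Its terms are mutually orthogonal, and this reduces the
many-body computation to a single identity.

Let $v\in L^1(\R^3)$ be real and radial, with negative part in
$L^{3/2}(\R^3)$. The $N$-particle Hamiltonian
$$
H_N=-\sum_{i=1}^N\Delta_i+\sum_{1\leq i<j\leq N}v(x_i-x_j)
$$
is defined on $L^2(\R^{3N})$ through its quadratic form, which is
bounded below. As in \cite{LY,S}, the \emph{scattering length} is
$a=\lim_{R\to\infty}a_R$, where $8\pi a_R$ is the infimum of
$\int_{|x|\leq R}(2|\nabla f|^2+v|f|^2)$ over the $H^1$-functions on the
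ball $\{|x|\leq R\}$ with boundary value $1$. Extending these functions
by $1$, we see that $8\pi a_R+\int_{|x|>R}v$ is non-increasing in $R$.
Hence the limit exists in $[-\infty,\infty)$, and
\begin{equation}\label{a}
8\pi a=\inf\left\{\int_{\R^3}\left(2|\nabla f|^2+v|f|^2\right)\,:\,
f-1\in H^1(\R^3)\text{ has compact support}\right\}.
\end{equation}

\begin{Theorem}[Seiringer \cite{S}]\label{thm}
Suppose that $H_N\geq 0$ for every $N\geq 2$. Then $a\geq 0$.
\end{Theorem}

For $a<0$ there is thus a smallest $N$ for which $H_N$ has negative
spectrum, and this number of particles forms a bound state; see the
discussion in \cite{S}. Binding can also occur for $a>0$, as examples
of Baumgartner \cite{Ba} show.

The proof in \cite{S} multiplies a product state of width $L$ by a
function of the smallest interparticle distance, in the spirit of
Dyson \cite{D}. It then compares this function pointwise with the
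correlation of a single pair, and estimates the resulting three- and
four-particle error terms. From \cite{S} we keep the variational
strategy, the wide product state, and the observation that the
localization energy $N/L^2$ can be made negligible while $N^2/L^3$ is
still small. Our correlation factor, however, is
$1+\sum_{i<j}u(x_i-x_j)$, the linear part of Jastrow's product
\cite{J}, and $u$ contains no low momenta. The orthogonality that
results is the one behind Hoeffding's variance formula for
$U$-statistics \cite{H}, and behind the decomposition of bosonic wave
functions by the number of excited particles \cite{LNSS}. Low-momentum
cutoffs on pair correlations are also familiar from Bogoliubov theory
(see, e.g., \cite{BBCS}). The argument below needs no result from these
papers, and it uses the radial symmetry of $v$ only through
$v(-x)=v(x)$.

\begin{proof}[Proof of Theorem~\ref{thm}]
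Let $a<0$. We construct a function on which the quadratic form of $H_N$
is negative. To begin with, there is a real, even function $u$ whose
Fourier transform $\hat u$ lies in $C_0^\infty(\R^3\setminus\{0\})$, and
for which
\begin{equation}\label{b}
b(u):=\int_{\R^3}\left(2|\nabla u|^2+v\,(1+u)^2\right)<0\,.
\end{equation}
This is a routine approximation. Take an $f$ that makes the integral in
\eqref{a} negative, and replace it by
$\min\{M,(\frac12|f(x)|^2+\frac12|f(-x)|^2)^{1/2}\}$. This does not
increase the gradient term, by the Schwarz inequality, and it changes the
potential term by $o(1)$ as $M\to\infty$. Hence $b(u_0)<0$ for some
real, even, bounded $u_0\in H^1(\R^3)$ of compact support. Now put
$\hat u_\delta(p)=(\chi(\delta p)-\chi(p/\delta))\hat u_0(p)$, with
$\chi\in C_0^\infty(\R^3)$ real, even and equal to $1$ near the origin.
As $\delta\to0$ we have $u_\delta\to u_0$ in $H^1$, and almost
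everywhere along a subsequence, while $\|u_\delta\|_\infty$ stays
bounded by Young's inequality. Since $v\in L^1$, dominated convergence
gives $b(u_\delta)<0$ for some $\delta$, and we set $u=u_\delta$.

Fix $\lambda>0$ and a real function $g_0$ with
$\hat g_0\in C_0^\infty(\R^3)$, multiplied and dilated so that
$\|g_0\|_2=\|g_0\|_4=1$. Given $N$, define $L$ and $g$ by
$$
\binom N2=\lambda L^3\,,\qquad g(x)=L^{-3/2}g_0(x/L)\,.
$$
Our trial function is
$$
\Psi_N=\Big(1+\sum_{1\leq i<j\leq N}u(x_i-x_j)\Big)\prod_{k=1}^N g(x_k)\,.
$$
It is a permutation-symmetric Schwartz function, and in particular it
belongs to the form domain of $H_N$. For $w\in L^1(\R^3)$ we write
$[w]=\iint w(x-y)g(x)^2g(y)^2\,dx\,dy$. By dominated convergence,
\begin{equation}\label{lim}
\binom N2[w]=\lambda\iint w(z)\,g_0(y+z/L)^2g_0(y)^2\,dy\,dz
\ \longrightarrow\ \lambda\int w\qquad\text{as $N\to\infty$}\,.
\end{equation}

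The Fourier transform of $g^2$ is supported in $\{|p|\leq C/L\}$, and
$\hat u$ vanishes there once $N$ is large. For such $N$,
\begin{equation}\label{zero}
\int u(x-z)g(z)^2\,dz=0\qquad\text{for all $x\in\R^3$}\,.
\end{equation}
If $c,d\in\R$, and if $\alpha$ is a bounded real function with
$\int\alpha g^2=0$, it follows that
\begin{multline}\label{pyth}
\int_{\R^{3n}}\Big(c+\sum_{j}\alpha(z_j)+d\sum_{i<j}u(z_i-z_j)\Big)^2
\prod_{k=1}^n g(z_k)^2\,dz_k\\
=c^2+n\int\alpha^2g^2+d^2\binom n2[u^2]\,.
\end{multline}
Indeed, for any two different terms inside the square there is a
variable that occurs in only one of them, and integration over this
variable annihilates their product. We apply \eqref{pyth} twice. In both
cases $\int\alpha g^2=0$ holds by \eqref{zero}.

For the kinetic energy, fix $x_1=x$ and apply \eqref{pyth} to each
component of $\nabla_1\Psi_N$, with $n=N-1$, $c=d=\nabla g(x)$ and
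$\alpha(z)=\nabla_x(g(x)u(x-z))$. Integration over $x$ gives
\begin{multline*}
N\|\nabla_1\Psi_N\|_2^2=N\|\nabla g\|_2^2\left(1+\binom{N-1}2[u^2]\right)\\
+2\binom N2\iint\big|g(x)\nabla u(x-z)+u(x-z)\nabla g(x)\big|^2g(z)^2\,dx\,dz\,.
\end{multline*}
The first term tends to zero, by \eqref{lim} and because
$N\|\nabla g\|_2^2=O(N/L^2)=O(L^{-1/2})$. The double integral equals
$[|\nabla u|^2]+O(L^{-4})$, since $\|g\|_\infty=O(L^{-3/2})$ and
$\|\nabla g\|_\infty=O(L^{-5/2})$. By \eqref{lim}, the kinetic energy
therefore converges to $2\lambda\int|\nabla u|^2$.

For the interaction energy, fix $x_1=x$ and $x_2=y$, and apply
\eqref{pyth} with $n=N-2$, $c=1+u(x-y)$, $d=1$ and
$\alpha(z)=u(x-z)+u(y-z)$. This gives
\begin{multline*}
\binom N2\int_{\R^{3N}}v(x_1-x_2)\Psi_N^2
=\binom N2[v(1+u)^2]+\binom N2[v]\,\binom{N-2}2[u^2]\\
+\binom N2\iint v(x-y)\,r(x,y)\,g(x)^2g(y)^2\,dx\,dy\,,
\end{multline*}
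where $r=(N-2)\int\alpha^2g^2$. As
$0\leq r\leq 4N\|g\|_\infty^2\|u\|_2^2=O(L^{-3/2})$, the last term tends
to zero, by \eqref{lim} with $w=|v|$. The limits of the other two terms
can be read off from \eqref{lim}.

Adding the kinetic and the interaction energy, we find that
$$
\lim_{N\to\infty}\langle\Psi_N|H_N\Psi_N\rangle
=\lambda\,b(u)+\lambda^2\int_{\R^3}v\,\int_{\R^3}u^2\,.
$$
By \eqref{b}, the right side is negative if $\lambda$ is small enough.
Thus $H_N\geq0$ fails for large $N$.
\end{proof}

\end{document}
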